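\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\KM}{\overline{F}_n^{KM}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\gW}{\widehat{\gamma}^{(W)}_{1,k}}
\newcommand{\gBR}{\widehat{\gamma}^{(BR)}_{1,k}}
\newcommand{\gKM}{\widehat{\gamma}^{(KM)}_{1,k}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\topr}{\stackrel{\bP}{\longrightarrow}}
\newcommand{\oP}{o_{\bP}}
\newcommand{\OP}{O_{\bP}}
\newcommand{\ep}{\epsilon}

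\begin{document}

\begin{center}
{\Large\sc Kaplan--Meier estimation of the extreme value index:\\[1mm] the limit law for every degree of censoring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}{\bf Abstract}\end{center}
Beirlant, Worms and Worms proved that a family of Kaplan--Meier based estimators of the extreme value index is asymptotically normal when a parameter $q$ exceeds $1/2$. For the basic estimator, $q$ is the limiting proportion of uncensored data in the tail. They conjectured that normality persists, at a slower rate, when $q\le 1/2$. We find the limit law for every $q>0$ and every intermediate number $k$ of top data, assuming only continuous distributions with regularly varying tails. At $q=1/2$ the limit is normal, and the rate in the Hall model is $\sqrt{k/\log k}$. For $q<1/2$ the rate is $k^q$, as predicted, but the conjectured normality is false. The limit is given by an explicit random recursion, and the logarithm of its left tail is of order $-x^{1/q}$. We also construct confidence intervals which are asymptotically exact without prior knowledge of the regime.

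\bigskip
\noindent{\it AMS Classification.} Primary 62G32; Secondary 62N02, 60F05.\\
{\it Keywords and phrases.} Extreme value index. Heavy censoring. Kaplan--Meier estimator. Non-Gaussian limit. Martingales.

\section{Introduction}

Let $(X_i)_{i\le n}$ and $(C_i)_{i\le n}$ be independent i.i.d.\ samples of non-negative variables with distribution functions $F$ and $G$. The data are
\[
Z_i=\min(X_i,C_i)\quad\text{and}\quad \delta_i=\mathbb{I}_{X_i\le C_i},\qquad 1\le i\le n .
\]
We write $Z_{1,n}\le\dots\le Z_{n,n}$ for the ordered observations and $\delta_{i,n}$ for the indicator attached to $Z_{i,n}$. Our standing assumption on $\Fb=1-F$ and $\Gb=1-G$ is
\begin{equation}\label{RV}
F,\ G\ \text{are continuous},\qquad \Fb\in RV_{-1/\gamma_1},\qquad \Gb\in RV_{-1/\gamma_2},\qquad \gamma_1,\gamma_2>0,
\end{equation}
where $RV_\rho$ denotes regular variation at infinity with index $\rho$. The survival function $\Hb=\Fb\,\Gb$ of $Z$ then lies in $RV_{-1/\gamma}$, with $1/\gamma=1/\gamma_1+1/\gamma_2$. Its tail quantile function $U_H(y)=\inf\{z:\Hb(z)\le 1/y\}$ lies in $RV_\gamma$. The number $p=\gamma/\gamma_1\in(0,1)$ is the limit of $\bP(\delta=1\mid Z>t)$ as $t\to\infty$. Throughout, $k=k_n$ satisfies $k\to\infty$ and $k/n\to0$.

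The estimation of $\gamma_1$ from such data was studied by \citet{Beirlant07} and \citet{Einmahl08}, who divide a classical estimator by the observed proportion of uncensored top data. \citet{WW14} used instead the Kaplan--Meier estimator
\[
\KM(t)=\prod_{Z_{i,n}\le t}\Big(1-\frac{\delta_{i,n}}{n-i+1}\Big).
\]
Their approach leads to the following family, studied by \citet{BWW}. For $\beta>-1/\gamma_1$, Karamata's theorem gives
\begin{equation}\label{mu}
\mu(t):=\int_1^\infty\frac{\Fb(tx)}{\Fb(t)}\,x^{-\beta-1}dx\ \longrightarrow\ \theta:=\frac{\gamma_1}{1+\beta\gamma_1}\qquad(t\to\infty).
\end{equation}
An empirical version of $\mu(Z_{n-k,n})$ is
\begin{equation}\label{defT}
\hT_k(\beta)=\sum_{j=2}^k\frac{\KM(Z_{n-j+1,n})}{\KM(Z_{n-k,n})}\int_{Z_{n-j,n}/Z_{n-k,n}}^{Z_{n-j+1,n}/Z_{n-k,n}}x^{-\beta-1}dx ,
\end{equation}
and $\gamma_1$ is estimated by $\widehat\gamma_{1,k}(\beta)=\hT_k(\beta)/(1-\beta\hT_k(\beta))$. The basic member of the family is $\gW=\hT_k(0)$. We put
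\[
b=\gamma\beta,\qquad q=p+b>0,\qquad\text{so that}\quad\theta=\gamma/q .
\]

Theorem 1 of \citet{BWW}, where $q$ is called $p_\beta$, states that $\sqrt k(\hT_k(\beta)-\theta)$ is asymptotically normal when $q>1/2$. It requires Hall-type expansions of both $\Fb$ and $\Gb$, and restrictions on $k$. In their Remark 3 these authors conjecture that normality still holds for $q\le1/2$ at a slower rate, and they suggest the rate $k^{p}$ for $\gW$ when $p<1/2$.

Later work has either kept the threshold $1/2$ or changed the estimator. \citet{BR} proved a central limit theorem for general Kaplan--Meier integrals of the top data, under \eqref{RV} and with a random centring which we adopt here; see also \citet{BO}. For the present weight functions their moment condition means $\min(p,q)>1/2$. \citet{BAB} replaced the Kaplan--Meier weights by powers of $j/(k+1)$, and the rate $k^p$ appears in their work, up to a logarithm, when $p<1/2$. \citet{NGM25,NGM26} obtained normal limits for all $p$ with weighted or truncated estimators. To our knowledge, no limit law for \eqref{defT} has been established when $q\le1/2$.

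In this paper we determine that law for all $\beta>-1/\gamma_1$, under \eqref{RV} alone. The conjectured normality holds at $q=1/2$ and fails for every $q<1/2$, although the conjectured rate is correct. The reason is that for $q<1/2$ a bounded number of largest observations accounts for most of the error. We also treat, in the case $p\le1/2$, the bias-reduced estimator of \citet{BMV} and the Kaplan--Meier integral of the logarithm.

The proof rests on an exact recursion in $k$. Its martingale part is a discrete form of the representation of the Kaplan--Meier mean due to \citet{Gill83}. A similar change of behaviour at $1/2$ is known for P\'olya urns and the elephant random walk \citep{BB,CGS}, where the non-Gaussian limit also has thin tails \citep{GLRS}. Poisson limits for the Kaplan--Meier estimator were obtained by \citet{Wellner} in a different asymptotic regime.

Section \ref{sec:res} states the results, Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:ci} deals with confidence intervals. The remaining proofs are in the Appendix.

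\section{Results}\label{sec:res}

The size of the error is described by the following deterministic quantities. Let $g(y)=\Fb(U_H(y))\,U_H(y)^{-\beta}$, which belongs to $RV_{-q}$, and set
\[
w_j=\frac{g(n/j)}{g(n/k)}\quad(1\le j\le k),\qquad s_n^2=\sum_{j=1}^k\frac{w_j^2}{j^2}.
\]
For exact Pareto distributions, $w_j=(j/k)^q$. The empirical counterparts are
\[
\hw_j=\frac{\KM(Z_{n-j,n})}{\KM(Z_{n-k,n})}\Big(\frac{Z_{n-j,n}}{Z_{n-k,n}}\Big)^{-\beta},\qquad \hs_k^{\,2}=\sum_{j=1}^k\frac{\hw_j^2}{j^2}.
\]

To describe the limit, let $(B_j)_{j\ge1}$ and $(E_j)_{j\ge1}$ be independent i.i.d.\ sequences, Bernoulli$(p)$ and standard exponential respectively. Put
\[
\alpha_j=\Big(1-\frac{B_j}{j}\Big)e^{-bE_j/j},\qquad I_j=\int_0^{E_j/j}e^{-bx}dx .
\]
Starting from $S_1=0$ and $V_1=1$, define for $j\ge2$
\begin{equation}\label{chain}
S_j=\alpha_jS_{j-1}+q\Big(1-\frac{B_j}{j}\Big)I_j,\qquad V_j=\big(\alpha_j^2V_{j-1}^2+j^{-2}\big)^{1/2}.
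\end{equation}
When $q<1/2$ we set
\begin{equation}\label{WV}
W=\lim_{j\to\infty}j^q(S_j-1),\qquad V=\lim_{j\to\infty}j^qV_j .
\end{equation}
These limits exist by Theorem \ref{th:law} below. Their joint law depends only on $(p,b)$.

\begin{theo}\label{th:main}
Assume \eqref{RV}. Let $\beta>-1/\gamma_1$, $k\to\infty$ and $k/n\to0$, and put $\Delta_k=\hT_k(\beta)-\mu(Z_{n-k,n})$. Then $s_n=k^{-\min(q,1/2)+o(1)}$, and the following holds.
\begin{itemize}
\item[(a)] If $q\ge1/2$, then, with $L_j=j\log\{\Fb(Z_{n-j,n})/\Fb(Z_{n-j+1,n})\}$,
\begin{equation}\label{repr}
\Delta_k=\theta\sum_{j=2}^k\frac{w_j}{j}\,(L_j-\delta_{n-j+1,n})+\oP(s_n).
\end{equation}
Moreover
\[
\Delta_k/s_n\tod N(0,p\theta^2)\qquad\text{and}\qquad \hs_k/s_n\topr1 .
\]
When $q>1/2$, $ks_n^2\to1/(2q-1)$.
\item[(b)] If $q<1/2$, then $s_n^2/w_1^2\to\sum_{j\ge1}j^{2q-2}$ and
\[
\big(\Delta_k/w_1,\ \hs_k/w_1\big)\tod(\theta W,\ V).
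\]
\end{itemize}
\end{theo}

\begin{theo}\label{th:law}
Let $0<p<1$ and $0<q=p+b<1/2$.
\begin{itemize}
\item[(a)] The limits \eqref{WV} exist almost surely, $0<V<\infty$ and $\bE W^2<\infty$. Moreover
\[
\bE W=-\frac{\Gamma(2+b)}{\Gamma(2-p)}-pq\sum_{j\ge2}\frac{\Gamma(j+b)}{j\,\Gamma(j+1-p)}<0 .
\]
\item[(b)] The variable $W$ has a density, and the law of $W/V$ has no atom.
\item[(c)] There are constants $0<c<K<\infty$ such that, for all large $x$,
\[
\exp(-Kx^{1/q})\le\bP(W\le-x)\le\exp(-cx^{1/q}).
\]
Since $1/q>2$, the variable $W$ is not Gaussian.
\end{itemize}
\end{theo}

Centring at $\theta$ only requires an expansion of the deterministic function $\mu$, which does not involve $G$. We give the result for
\begin{equation}\label{hall}
\Fb(x)=c_Fx^{-1/\gamma_1}\big(1+Dx^{-\beta_1}+o(x^{-\beta_1})\big),\qquad \Gb(x)\sim c_Gx^{-1/\gamma_2}\qquad(x\to\infty),
\end{equation}
where $c_F,c_G,\beta_1>0$ and $D\in\mathbb R$. Define a rate $r_k$ and a random variable $\mathcal W$ by
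\[
\begin{array}{c|ccc}
 & q>1/2 & q=1/2 & q<1/2\\[1mm]\hline
 r_k & \rule{0pt}{5mm}\sqrt k & \sqrt{k/\log k} & k^q\\[1mm]
 \mathcal W & N\big(0,\,p/(2q-1)\big) & N(0,p) & W
\end{array}
\]

\begin{cor}\label{cor:hall}
In addition to the conditions of Theorem \ref{th:main}, assume \eqref{hall} and $r_k(k/n)^{\gamma\beta_1}\to\lambda\in[0,\infty)$. Then
\[
r_k\big(\hT_k(\beta)-\theta\big)\tod\lambda m_\beta+\theta\,\mathcal W,\qquad\text{where}\quad m_\beta=-\frac{\gamma^2\beta_1D\,(c_Fc_G)^{-\gamma\beta_1}}{q\,(q+\gamma\beta_1)},
\]
and $r_k(\widehat\gamma_{1,k}(\beta)-\gamma_1)\tod(1+\beta\gamma_1)^2(\lambda m_\beta+\theta\,\mathcal W)$.
\end{cor}

\begin{rmk}
Take $\beta=0$ and $\lambda=0$. Then $\sqrt{k/\log k}\,(\gW-\gamma_1)\tod N(0,\gamma_1^2/2)$ if $p=1/2$, and $k^p(\gW-\gamma_1)\tod\gamma_1W$ if $p<1/2$. In the second case the convergence of types theorem shows that no other deterministic centring and scaling gives a non-degenerate normal limit. Since $\bE W<0$, the limit has a negative mean even for exact Pareto data.
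\end{rmk}

\begin{rmk}
For $q>1/2$, Corollary \ref{cor:hall} contains the limit law of \citet{BWW}. It dispenses with their second order condition on $G$, with the resulting restriction on $k$, and with their requirement $n=O(k^B)$ when $\lambda=0$. For Kaplan--Meier integrals with $\min(p,q)>1/2$, such relaxations are due to \citet{BR}.
\end{rmk}

The bias-reduced estimator of \citet{BMV} is
\[
\gBR=\gW-\frac{(1+\beta_1\gW)^2(1+2\beta_1\gW)}{(\beta_1\gW)^2}\Big(\hT_k(\beta_1)-\frac{\gW}{1+\beta_1\gW}\Big).
\]
Its limit law for $p>1/2$ is given in \citet{BWW}. The next result covers the remaining values of $p$.

\begin{cor}\label{cor:br}
Let $p\le1/2$, and let the conditions and notation of Corollary \ref{cor:hall} hold with $\beta=0$. Then
\[
r_k\big(\gBR-\gamma_1\big)\tod\gamma_1\Big(1+\frac1{\beta_1\gamma_1}\Big)^2\,\mathcal W .
\]
\end{cor}

Finally, consider the Kaplan--Meier integral of the logarithm, introduced by \citet{WW14}:
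\[
\gKM=\sum_{j=1}^k\frac{\delta_{n-j+1,n}}{j}\,\frac{\KM(Z_{n-j,n})}{\KM(Z_{n-k,n})}\,\log\frac{Z_{n-j+1,n}}{Z_{n-k,n}} .
\]
For $p>1/2$ it has the same asymptotic variance as $\gW$ \citep{BR}. For $p\le1/2$ it converges more slowly than $\gW$, and it is not asymptotically normal even at $p=1/2$.

\begin{cor}\label{cor:km}
Assume \eqref{RV}, \eqref{hall}, $p\le1/2$ and $k^p(k/n)^{\gamma\beta_1}=o(\log k)$. Then
\[
\frac{k^p}{\log k}\big(\gKM-\gamma_1\big)\tod-\gamma(1-B_1)A,\qquad\text{where}\quad A=\lim_{j\to\infty}j^p\prod_{i=2}^j\Big(1-\frac{B_i}{i}\Big)\in(0,\infty)\ \text{a.s.}
\]
\end{cor}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We number the observations from the top, writing $z_j=Z_{n-j+1,n}$, $d_j=\delta_{n-j+1,n}$ and $Y_j=1/\Hb(z_j)$. Almost surely $z_j=U_H(Y_j)$. Put
\[
\xi_j=j\log\frac{Y_j}{Y_{j+1}},\qquad \rho_j=\Big(\frac{z_j}{z_{j+1}}\Big)^{-\beta},\qquad \ell_j=\int_1^{z_j/z_{j+1}}x^{-\beta-1}dx,\qquad a_j=\Big(1-\frac{d_j}{j}\Big)\rho_j .
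\]
Then $\hw_j=\prod_{i=j+1}^ka_i$ and $\hT_k(\beta)=\sum_{j=2}^k\hw_j(1-d_j/j)\ell_j$. Denote by $\hT_j$, $\hs_j$ and $\Delta_j=\hT_j-\mu(z_{j+1})$ the statistics computed with $j$ in place of $k$. We have $\hT_1=0$, $\hs_1=1$ and, for $j\ge2$,
\begin{equation}\label{rec}
\hT_j=a_j\hT_{j-1}+\Big(1-\frac{d_j}{j}\Big)\ell_j,\qquad \hs_j^{\,2}=a_j^2\,\hs_{j-1}^{\,2}+j^{-2}.
\end{equation}

Let $\Lambda=-\log\Fb$ and, for a function $f$, define
\[
M_j(f)=j\int_{z_{j+1}}^{z_j}f\,d\Lambda-d_jf(z_j).
\]
In particular $M_j(1)=L_j-d_j$. Since $-\log\Hb-\Lambda$ is non-decreasing, $0\le L_j\le\xi_j$.

The function $h(z)=z^{-\beta}\mu(z)=e^{\Lambda(z)}\int_z^\infty\Fb(x)x^{-\beta-1}dx$ satisfies $dh=h\,d\Lambda-z^{-\beta-1}dz$. Integrate this over $[z_{j+1},z_j]$ and multiply by $z_{j+1}^\beta$. With $f_j(z)=(z/z_{j+1})^{-\beta}\mu(z)$, the result is
\[
\rho_j\mu(z_j)-\mu(z_{j+1})+\ell_j=\int_{z_{j+1}}^{z_j}f_j\,d\Lambda .
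\]
Subtracting $d_j\rho_j\mu(z_j)/j$ gives $a_j\mu(z_j)-\mu(z_{j+1})+\ell_j=M_j(f_j)/j$. Together with \eqref{rec}, this yields
\[
\Delta_j=a_j\Delta_{j-1}+\frac{M_j(f_j)}{j}-\frac{d_j\ell_j}{j}.
\]
Iterating, we obtain for every $1\le m<k$ the exact decompositions
\begin{align}
\Delta_k&=\hw_m\Delta_m+\sum_{j=m+1}^k\frac{\hw_j}{j}M_j(f_j)-\sum_{j=m+1}^k\frac{\hw_j}{j}\,d_j\ell_j\ =:\ \hw_m\Delta_m+T^{(1)}_{m,n}-T^{(2)}_{m,n},\label{master}\\
\hs_k^{\,2}&=\hw_m^2\,\hs_m^{\,2}+\sum_{j=m+1}^k\frac{\hw_j^2}{j^2}.\label{master2}
\end{align}
We shall let $n\to\infty$ first and then $m\to\infty$. The term $T^{(2)}_{m,n}$ is always negligible. The martingale $T^{(1)}_{m,n}$ dominates when $q\ge1/2$, and $\hw_m\Delta_m$ dominates when $q<1/2$.

\subsection{Further notation and preliminary results}

$\bullet$ The letters $c$ and $K$ denote positive constants which may change from line to line. We write $U_{m,n}=o^*(v_n)$ if $\lim_m\limsup_n\bP(|U_{m,n}|>\ep v_n)=0$ for all $\ep>0$. By \citet[Theorem 3.2]{Bill},
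\begin{equation}\label{bill}
U_{m,n}\tod U_m\ (n\to\infty),\quad U_m\tod U\ (m\to\infty),\quad U'_n-U_{m,n}=o^*(1)\quad\Longrightarrow\quad U_n'\tod U .
\end{equation}

\noindent$\bullet$ Regular variation is used only through the following property. For each $\ep>0$ there is $y_0$ such that, for all large $n$,
\begin{gather}
\Big|\log\frac{\varphi(y')}{\varphi(y)}-\rho\log\frac{y'}{y}\Big|\le\ep\Big(1+\Big|\log\frac{y'}{y}\Big|\Big)\qquad(y,y'\ge y_0),\label{potter}\\
|\mu(t)-\theta|+|\bP(\delta=1\mid Z>t)-p|\le\ep\qquad(t\ge U_H(y_0)),\label{kara}
\end{gather}
where $(\varphi,\rho)$ is any of $(U_H,\gamma)$, $(\Fb\circ U_H,-p)$ and $(g,-q)$. Under \eqref{RV}, relation \eqref{potter} is Potter's bound \citep[Proposition B.1.9]{HF}. Relation \eqref{kara} follows from \eqref{mu} and from the fact that, given $Z>t$, the pair $(X/t,C/t)$ converges in law to a pair of independent Pareto variables.

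Both relations also hold in the following situation, which is needed in Section \ref{sec:ci}.
\begin{itemize}
\item[(P)] The distributions depend on $n$, with $\Fb(x)=x^{-1/\gamma_{1,n}}$ and $\Gb(x)=x^{-1/\gamma_{2,n}}$ for $x\ge1$, where $\gamma_{1,n}\to\gamma_1$ and $\gamma_{2,n}\to\gamma_2$.
\end{itemize}
In (P), the functions $\mu$, $g$ and $U_H$ depend on $n$, while $\gamma,p,b,q,\theta$ denote the limiting values. The proof below establishes Theorem \ref{th:main} under (P) as well.

\medskip\noindent$\bullet$ Let $\cG_j=\sigma\{(z_i,d_i):i\ge j\}$, and write $\bE_j$ for the conditional expectation given $\cG_{j+1}$. Note that $\hw_j$ is $\cG_{j+1}$-measurable. All martingales in the proof of Theorem \ref{th:main} run through the indices $j=k,k-1,\dots$ If $U_j$ are martingale differences with conditional variances $v_j$, then stopping before $\sum v_j$ exceeds $y$ and applying Chebyshev's inequality gives
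\begin{equation}\label{lenglart}
\bP\Big(\Big|\sum U_j\Big|>x\Big)\le \frac{y}{x^2}+\bP\Big(\sum v_j>y\Big).
\end{equation}

\begin{lem}\label{lem:mart}
\begin{itemize}
\item[(a)] The variable $\xi_j$ is standard exponential and independent of $\cG_{j+1}$. Let $j\ge2$, and let $f$ be a function which may depend measurably on $\cG_{j+1}$. Suppose that $|f|\le K'e^{\kappa\xi_j/j}$ on $[z_{j+1},z_j]$, where $0\le\kappa<1$ and $K'$ is finite and $\cG_{j+1}$-measurable. Then
\[
\bE_jM_j(f)=0,\qquad \bE_j[M_j(f)^2]=\bE_j[d_jf(z_j)^2].
\]
\item[(b)] The functions $f_2,\dots,f_k$ satisfy this bound on an event $\Omega_n\in\cG_{k+1}$ with $\bP(\Omega_n)\to1$. Moreover
\[
\max_{2\le j\le k}\bE_j[f_j(z_j)^2]=\OP(1),\qquad \max_{m<j\le k}\bE_j[(f_j(z_j)-\theta)^2]=o^*(1).
\]
\end{itemize}
\end{lem}

\begin{lem}\label{lem:w}
\begin{itemize}
\item[(a)] For fixed $j$, $w_j/w_1\to j^q$. For large $n$, $w_j^2/j\le Ks_n^2$ for all $j\le k$.
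\item[(b)] If $q\ge1/2$, then $w_j/s_n\to0$ for fixed $j$, and $\max_{j\le k}w_j/(js_n)\to0$.
\item[(c)] If $q<1/2$, then $\sum_{j=m+1}^kw_j^2/j^2=o^*(w_1^2)$.
\item[(d)] The statements on the size of $s_n$ in Theorem \ref{th:main} hold.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:os}
\begin{itemize}
\item[(a)] $\max_{1\le j\le k+1}|\log(jY_j/n)|=\OP(1)$ and $\max_{m\le j\le k+1}|\log(jY_j/n)|=o^*(1)$.
\item[(b)] $\max_{1\le j\le k}|\log(\hw_j/w_j)|=\OP(1)$ and $\max_{m\le j\le k}|\log(\hw_j/w_j)|=o^*(1)$.
\item[(c)] For fixed $m$, with $P_m=\prod_{i=2}^m\alpha_i$,
\[
\Big(\Delta_m,\ \hs_m,\ \prod_{i=2}^ma_i,\ d_1\Big)\tod\big(\theta(S_m-1),\ V_m,\ P_m,\ B_1\big).
\]
\end{itemize}
\end{lem}

\subsection{Behaviour of the terms in \eqref{master} and end of the proof}

The following propositions hold under the conditions of Theorem \ref{th:main}, and also under (P).

\begin{prop}\label{pr:drift}
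For every $q>0$, $\max_{1\le m<k}\sqrt m\,T^{(2)}_{m,n}=\OP(s_n)$. In particular $T^{(2)}_{m,n}=o^*(s_n)$.
\end{prop}

\begin{prop}\label{pr:mart}
If $q<1/2$, then $T^{(1)}_{m,n}=o^*(w_1)$. If $q\ge1/2$, then
\[
T^{(1)}_{m,n}=\theta\sum_{j=m+1}^k\frac{w_j}{j}M_j(1)+o^*(s_n).
\]
\end{prop}

\begin{prop}\label{pr:clt}
If $q\ge1/2$, then $s_n^{-1}\sum_{j=2}^kw_jM_j(1)/j\tod N(0,p)$.
\end{prop}

Suppose first that $q\ge1/2$. For fixed $m$, Lemmas \ref{lem:w}(b) and \ref{lem:os}(b,c) show that $\hw_m\Delta_m$, $\hw_m\hs_m$ and $\sum_{j=2}^mw_jM_j(1)/j$ are all $\oP(s_n)$. By \eqref{master} and Propositions \ref{pr:drift} and \ref{pr:mart}, the remainder in \eqref{repr} is $o^*(s_n)$. It does not depend on $m$, so it is $\oP(s_n)$. Proposition \ref{pr:clt} now gives the normal limit. In the same way, \eqref{master2} and Lemma \ref{lem:os}(b) give $\hs_k/s_n\topr1$.

Suppose next that $q<1/2$, so that $s_n$ and $w_1$ have the same order. By Lemmas \ref{lem:w}(a) and \ref{lem:os}(b),
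\begin{equation}\label{wm}
\hw_m/w_1=m^q\,(1+o^*(1)).
\end{equation}
By Lemma \ref{lem:os}(c), $m^q(\Delta_m,\hs_m)$ converges in law to $m^q(\theta(S_m-1),V_m)$ as $n\to\infty$. By Theorem \ref{th:law}(a), whose proof is independent of the present one, the latter vector converges to $(\theta W,V)$ as $m\to\infty$. Hence the factor $1+o^*(1)$ in \eqref{wm} contributes only an error $o^*(1)$. The remaining terms of \eqref{master} are $o^*(w_1)$ by Propositions \ref{pr:drift} and \ref{pr:mart}. The sum in \eqref{master2} is $o^*(w_1^2)$ by Lemmas \ref{lem:w}(c) and \ref{lem:os}(b). Therefore
\[
(\Delta_k,\hs_k)/w_1=m^q(\Delta_m,\hs_m)+o^*(1),
\]
and \eqref{bill} completes the proof. \qed

\section{Confidence intervals}\label{sec:ci}

In practice neither the slowly varying part of $s_n$ nor the sign of $q-1/2$ is known. Studentization removes the first difficulty, and a parametric bootstrap based on \eqref{chain} removes the second.

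Let $\Psi_k(\,\cdot\,;p,b)$ be the distribution function of $(S_k-1)/V_k$. One draw from it takes $O(k)$ operations. Put
\[
\widehat p=\frac1k\sum_{j=1}^k\delta_{n-j+1,n},\qquad \widehat\gamma=\frac1k\sum_{j=1}^k\log\frac{Z_{n-j+1,n}}{Z_{n-k,n}},\qquad \tau_n(x)=\frac{(\beta+1/x)\,\hT_k(\beta)-1}{\hs_k}.
\]
For $0<\alpha<1$, define
\[
J_n=\big\{x>0:\ \alpha/2\le\Psi_k\big(\tau_n(x);\widehat p,\beta\widehat\gamma\big)\le1-\alpha/2\big\}.
\]
This set is an interval because $\tau_n$ is monotone. We set $J_n=(0,\infty)$ if $\widehat p\in\{0,1\}$ or $\widehat p+\beta\widehat\gamma\le0$.

\begin{theo}\label{th:ci}
Under the conditions of Theorem \ref{th:main}, suppose that $\mu(Z_{n-k,n})-\theta=\oP(s_n)$. Then $\bP(\gamma_1\in J_n)\to1-\alpha$, whatever the value of $q>0$.
\end{theo}

The bias condition holds, for example, in Corollary \ref{cor:hall} when $\lambda=0$.

\begin{proof}
Let $\Psi$ be the distribution function of $N(0,p)$ if $q\ge1/2$, and that of $W/V$ if $q<1/2$. It is continuous by Theorem \ref{th:law}(b). Since $\tau_n(\gamma_1)=(\hT_k(\beta)-\theta)/(\theta\hs_k)$, Theorem \ref{th:main} shows that $\tau_n(\gamma_1)$ converges in law to $\Psi$.

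Now take any deterministic sequence $(p_n,\gamma_n')\to(p,\gamma)$, and consider (P) with $\gamma_{1,n}=\gamma_n'/p_n$ and $\gamma_{2,n}=\gamma_n'/(1-p_n)$. In that model $\mu$ is constant, equal to $\theta_n=\gamma_n'/(p_n+\beta\gamma_n')$. The $d_j$ are i.i.d.\ Bernoulli$(p_n)$ and independent of the $z_j$, and $\log(z_j/z_{j+1})=\gamma_n'\xi_j/j$. Comparing \eqref{rec} with \eqref{chain}, we see that $\Delta_k/(\theta_n\hs_k)$ has distribution function $\Psi_k(\,\cdot\,;p_n,\beta\gamma_n')$. By Theorem \ref{th:main} under (P), this function converges to $\Psi$, and the convergence is uniform since $\Psi$ is continuous.

Given $z_{k+1}=t$, the variable $k\widehat p$ is binomial with parameters $k$ and $\bP(\delta=1\mid Z>t)$, so $\widehat p\topr p$. The Hill estimator satisfies $\widehat\gamma\topr\gamma$ under \eqref{RV} \citep{Mason}. Passing to almost surely convergent subsequences, we get $\sup_x|\Psi_k(x;\widehat p,\beta\widehat\gamma)-\Psi(x)|\topr0$. Thus $\Psi_k(\tau_n(\gamma_1);\widehat p,\beta\widehat\gamma)$ is asymptotically uniform on $(0,1)$.
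\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{pr:drift}}

Cut $\{m+1,\dots,k\}$ into the blocks $[i_r,2i_r)\cap[1,k]$, where $i_r=2^r(m+1)$ and $r\ge0$. For a block with first index $i$ and last index $i'$, put $x=z_i/z_{i'+1}$. Then
\[
\sum_{j=i}^{i'}\ell_j\le\max(1,x^{-\beta})\log x .
\]
Since $i'+1\le2i$, Lemma \ref{lem:os}(a) and \eqref{potter} show that $x=\OP(1)$, uniformly in $m$ and in the block. By Lemma \ref{lem:os}(b) and \eqref{potter}, $\hw_j\le\OP(1)w_i$ on the block, with the same uniformity. Using Lemma \ref{lem:w}(a), we obtain, uniformly in $m$,
\[
0\le T^{(2)}_{m,n}\le\OP(1)\sum_{r:\,i_r\le k}\frac{w_{i_r}}{i_r}\le\OP(1)\,s_n\sum_{r\ge0}i_r^{-1/2}\le\OP(1)\,\frac{s_n}{\sqrt m}.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{pr:mart}}

We work on the event $\Omega_n$ of Lemma \ref{lem:mart}(b). It belongs to the initial $\sigma$-field $\cG_{k+1}$, so multiplying by its indicator preserves the martingale property.

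Let $q<1/2$. By Lemma \ref{lem:mart}, the conditional variances of the terms of $T^{(1)}_{m,n}$ add up to at most
\[
\max_{j\le k}\frac{\hw_j^2}{w_j^2}\cdot\max_{2\le j\le k}\bE_j[f_j(z_j)^2]\cdot\sum_{j=m+1}^k\frac{w_j^2}{j^2}.
\]
This is $o^*(w_1^2)$ by Lemmas \ref{lem:mart}(b), \ref{lem:w}(c) and \ref{lem:os}(b), and \eqref{lenglart} gives the claim.

Let $q\ge1/2$. The difference to be bounded is $\sum_{j>m}j^{-1}M_j(\hw_jf_j-\theta w_j)$. By Lemma \ref{lem:mart}(a) it is a sum of martingale differences, whose conditional variances add up to at most
\[
2s_n^2\max_{m<j\le k}\Big\{\Big(\frac{\hw_j}{w_j}-1\Big)^2\,\bE_j[f_j(z_j)^2]+\bE_j[(f_j(z_j)-\theta)^2]\Big\}=o^*(s_n^2).
\]
We conclude again by \eqref{lenglart}. \qed

\subsection{Proof of Proposition \ref{pr:clt}}

Put $c_j=w_j^2/(j^2s_n^2)$. Then $\sum_{j=1}^kc_j=1$, and $\max_jc_j\to0$ by Lemma \ref{lem:w}(b). The variables $\sqrt{c_j}M_j(1)$ are martingale differences with conditional variances $c_j\bE_jd_j=c_j\bE_jL_j$. Since $|M_j(1)|\le\xi_j+1$, their fourth moments add up to at most $K\sum c_j^2$, which tends to $0$. By the martingale central limit theorem \citep[Corollary 3.1 and the remarks following it]{HH}, it suffices to prove that $\sum_{j=2}^kc_j\bE_jL_j\topr p$. The variance of $\sum_jc_j(L_j-\bE_jL_j)$ is at most $2\sum c_j^2$. It therefore remains to prove that
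\begin{equation}\label{lln}
\sum_{j=2}^kc_jL_j\topr p .
\end{equation}

Under \eqref{RV} alone, $\bE_jL_j$ need not be close to $p$, so we average over blocks. Fix $\tau\in(1,2)$ and put $k_r=\lfloor k\tau^{-r}\rfloor$. Consider the blocks $\mathcal B_r=\{k_{r+1}+1,\dots,k_r\}$ for those $r\ge0$ with $k_{r+1}\ge m$. They cover all indices in $(2m,k]$. Uniformly over these blocks,
\[
\sum_{j\in\mathcal B_r}\frac1j=\log\tau+O(1/m),\qquad \sum_{j\in\mathcal B_r}\frac{L_j}{j}=\log\frac{\Fb(U_H(Y_{k_r+1}))}{\Fb(U_H(Y_{k_{r+1}+1}))}=p\log\tau+o^*(1),
\]
where the last step uses Lemma \ref{lem:os}(a) and \eqref{potter}. Two indices $i,j$ of the same block satisfy $j/i\le\tau$. So \eqref{potter} also gives $jc_j/(ic_i)\le\tau^{2q-1}(1+o(1))$, uniformly. Writing $c_jL_j=(jc_j)(L_j/j)$, we find, uniformly in $r$,
\[
p\,\tau^{1-2q}(1+o^*(1))\le\frac{\sum_{j\in\mathcal B_r}c_jL_j}{\sum_{j\in\mathcal B_r}c_j}\le p\,\tau^{2q-1}(1+o^*(1)).
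\]
For fixed $m$, the indices $j\le2m$ contribute $\oP(1)$ to $\sum c_jL_j$ and $o(1)$ to $\sum c_j$. Summing over the blocks and letting $\tau\downarrow1$ proves \eqref{lln}. \qed

\subsection{Proof of Theorem \ref{th:law}}

We first note that, for any $q>0$,
\begin{equation}\label{A}
j^qP_j\longrightarrow A\in(0,\infty)\quad\text{a.s.},\qquad\text{where } P_1=1,\quad P_j=\prod_{i=2}^j\alpha_i .
\end{equation}
Indeed $\log\alpha_i+q/i=-\{B_i-p+b(E_i-1)\}/i+O(i^{-2})$, and these terms form an almost surely convergent series. The variable $A_m=A/P_m$ depends only on the pairs $(B_i,E_i)$ with $i>m$.

From now on $q<1/2$, so that $|b|<1$. Since $e^{-bE_j/j}=1-bI_j$, we have $S_j=\Phi_j(S_{j-1})$ for the increasing affine maps
\[
\Phi_j(x)=\Big(1-\frac{B_j}{j}\Big)\{x+I_j(q-bx)\}=1+\alpha_j(x-1)+\eta_j,\qquad \eta_j=-\frac{B_j}{j}+p\Big(1-\frac{B_j}{j}\Big)I_j .
\]
For $j\ge2$ we have $\bE I_j=1/(j+b)$. Also $\bE I_j^2\le Kj^{-2}$, because $I_j\le(E_j/j)e^{|b|E_j/j}$. It follows that
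\begin{equation}\label{mom}
\bar\alpha_j:=\bE\alpha_j=\frac{j-p}{j+b}\in(0,1),\qquad \bar\eta_j:=\bE\eta_j=-\frac{pq}{j(j+b)},\qquad \bE(\alpha_j-1)^2+\bE\eta_j^2\le\frac K{j^2}.
\end{equation}
Put $\bar P_j=\prod_{i=2}^j\bar\alpha_i$ and $c_0=\Gamma(2+b)/\Gamma(2-p)$. Then $\bar P_j=c_0\,\Gamma(j+1-p)/\Gamma(j+1+b)\sim c_0j^{-q}$.

\subsubsection{Proof of part (a)}

We start the recursion from an arbitrary point $x\in[0,1]$ at an arbitrary time $m\ge1$. Let $R_m=x-1$ and $R_j=\Phi_j\circ\dots\circ\Phi_{m+1}(x)-1$ for $j>m$. Then
\[
R_j=\bar\alpha_jR_{j-1}+\bar\eta_j+\varepsilon_j,\qquad \varepsilon_j=(\alpha_j-\bar\alpha_j)R_{j-1}+\eta_j-\bar\eta_j ,
\]
and the $\varepsilon_j$ are martingale differences in increasing order of $j$. By \eqref{mom},
\[
\bE\varepsilon_j^2\le Kj^{-2}(1+\bE R_{j-1}^2),\qquad 1+\bE R_j^2\le(1+Kj^{-2})(1+\bE R_{j-1}^2).
\]
Hence $\bE R_j^2\le K$ and $\bE\varepsilon_j^2\le Kj^{-2}$, uniformly in $m$, $x$ and $j$. Now
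\[
\frac{R_j}{\bar P_j}=\frac{x-1}{\bar P_m}+\sum_{i=m+1}^j\frac{\bar\eta_i+\varepsilon_i}{\bar P_i},\qquad \sum_{i>m}\frac{\bE\varepsilon_i^2}{\bar P_i^2}\le Km^{2q-1},\qquad\sum_{i\ge2}\frac{|\bar\eta_i|}{\bar P_i}<\infty .
\]
So $j^qR_j$ converges almost surely and in $L^2$ to a limit $W_m(x)$, with
\begin{equation}\label{Wm}
\bE W_m(x)=c_0\Big(\frac{x-1}{\bar P_m}+\sum_{i>m}\frac{\bar\eta_i}{\bar P_i}\Big),\qquad \mathrm{Var}\,W_m(x)\le Km^{2q-1}.
\end{equation}
Taking $m=1$ and $x=0$ gives the statements on $W=W_1(0)$.

Next, $V_j^2=P_j^2\sum_{i=1}^j(iP_i)^{-2}$. By \eqref{A} and $q<1/2$, the sequence $j^qV_j$ converges almost surely, and its limit satisfies $V^2=\sum_{i\ge1}A_i^2/i^2\in(0,\infty)$.

\subsubsection{Proof of part (b)}

Since the maps $\Phi_j$ are affine, we have for every $m$
\begin{equation}\label{split}
W=W_m(1)+A_m(S_m-1),\qquad W_m(x)=W_m(1)+A_m(x-1),
\end{equation}
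and $(W_m(1),A_m)$ is independent of $S_m$. As $S_2=q(1-B_2/2)I_2$ has a density and $A_2>0$, the variable $W$ has a density.

For $W/V$, condition on all the variables except $E_2$. We have $V^2=A_2^2\alpha_2^2+V'$, where $A_2$ and $V'>0$ are now constants. If $b=0$, then $V$ is constant and $W$ is strictly increasing in $E_2$, so there is no atom. If $b\ne0$, then $\alpha_2$ has a density and $S_2=(q/b)(1-B_2/2-\alpha_2)$. Thus $W=u+v\alpha_2$ for constants $u$ and $v\neq0$. An atom of $W/V$ at $t$ would force the polynomial identity $(u+vy)^2=t^2(A_2^2y^2+V')$ in $y$. Comparing coefficients gives $u=0$, then $t=0$, then $v=0$, which is a contradiction.

\subsubsection{Proof of part (c)}

We shall use that $q-bx=(1-x)q+xp\in(0,1)$ for $x\in[0,1]$.

\smallskip\noindent\emph{Lower bound.} If $B_j=1$ and $E_j\le1/4$, then $I_j\le1/(2j)$, and so $\Phi_j(1/2)\le(1-1/j)(1+1/j)/2\le1/2$. Therefore $\bP(S_m\le1/2)\ge\{p(1-e^{-1/4})\}^m$. On the event $\{S_m\le 1/2\}$ we have $W\le W_m(1/2)$ by \eqref{split}, and $W_m(1/2)$ is independent of $S_m$. Since $\bar\eta_i<0$, relation \eqref{Wm} gives $\bE W_m(1/2)\le-2cm^q$. Chebyshev's inequality then gives $\bP(W_m(1/2)\le-cm^q)\ge1-K/m$. Hence, for large $m$,
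\begin{equation}\label{low}
\bP(W\le-cm^q)\ge e^{-Km}.
\end{equation}

\noindent\emph{Upper bound.} Put $N_j=(1-S_j)^+$ and $x_j=\min(S_{j-1},1)=1-N_{j-1}$. Since $S_{j-1}\ge0$, we have $x_j\in[0,1]$. Define
\[
\chi_j=1+\bar\alpha_j(x_j-1)+\bar\eta_j-\Phi_j(x_j).
\]
These are martingale differences, with conditional variances at most $Kj^{-2}$ by \eqref{mom}. Moreover $\Phi_j(x)\ge x-1/j$ on $[0,1]$, so $\chi_j\le K/j$.

Since $\Phi_j$ is increasing, $1-S_j\le1-\Phi_j(x_j)=\bar\alpha_jN_{j-1}+|\bar\eta_j|+\chi_j$. Consequently
\[
\frac{N_j}{\bar P_j}\le\Big(\frac{N_{j-1}}{\bar P_{j-1}}+\frac{|\bar\eta_j|+\chi_j}{\bar P_j}\Big)^+ .
\]
By induction, for $J\ge m$,
\[
\frac{N_J}{\bar P_J}\le\frac{N_m}{\bar P_m}+\sum_{j>m}\frac{|\bar\eta_j|}{\bar P_j}+\max_{m\le l\le J}\sum_{j=l+1}^J\frac{\chi_j}{\bar P_j}.
\]
Let $J\to\infty$ and use $N_m\le1$. We obtain
\[
-W\le Km^q+c_0\sup_{l\ge m}\Sigma_l,\qquad\text{where}\quad\Sigma_l=\sup_{J\ge l}\sum_{j=l+1}^J\frac{\chi_j}{\bar P_j}.
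\]

We now use the inequality of \citet{Freedman}. It states that if the differences of a martingale started at $0$ are bounded above by $R$, and their conditional variances add up to at most $\sigma^2$, then the martingale ever reaches $x>0$ with probability at most $\exp\{-x^2/(2\sigma^2+2Rx)\}$. For $\Sigma_l$ we may take $R=Kl^{q-1}$ and $\sigma^2=Kl^{2q-1}$. With $x=m^q\le l^q$ this gives
\[
\bP(\Sigma_l>m^q)\le\exp(-c\,m^{2q}l^{1-2q})\le\exp\{-c(m+l^{1-2q})/2\}\qquad(l\ge m).
\]
Summing over $l\ge m$, we find
\begin{equation}\label{up}
\bP(W<-Km^q)\le Ke^{-cm}.
\end{equation}
Part (c) follows from \eqref{low} and \eqref{up}, by choosing $m$ to be a suitable constant multiple of $x^{1/q}$, rounded to an integer. \qed

\subsection{Proofs of the corollaries}

\noindent\emph{Corollary \ref{cor:hall}.} Under \eqref{hall}, $U_H(y)\sim(c_Fc_Gy)^\gamma$ and $y^qg(y)$ has a positive finite limit. So $w_j\sim(j/k)^q$ uniformly in $j\le k$. In particular $w_1\sim k^{-q}$, and $s_n^2\sim(\log k)/k$ when $q=1/2$. Theorem \ref{th:main} thus gives $r_k\Delta_k\tod\theta\mathcal W$ in all three cases. Inserting \eqref{hall} in \eqref{mu}, we get
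\[
t^{\beta_1}(\mu(t)-\theta)\longrightarrow D\int_1^\infty x^{-q/\gamma-1}(x^{-\beta_1}-1)\,dx=-\frac{D\gamma^2\beta_1}{q(q+\gamma\beta_1)} .
\]
Since $Z_{n-k,n}/(c_Fc_Gn/k)^\gamma\topr1$, it follows that
\begin{equation}\label{bias}
\mu(Z_{n-k,n})-\theta=(k/n)^{\gamma\beta_1}\,(m_\beta+\oP(1)).
\end{equation}
This proves the first claim. The second follows by the delta method. \qed

\medskip\noindent\emph{Corollary \ref{cor:br}.} Put $v=\beta_1\gamma_1$. For $\beta=\beta_1$ the parameter $q$ equals $p(1+v)>p$. As $p\le1/2$, the corresponding $s_n$ is $o(1/r_k)$, where $r_k$ is the rate for $\beta=0$. By Theorem \ref{th:main} and \eqref{bias},
\[
r_k\Big(\hT_k(0)-\gamma_1,\ \hT_k(\beta_1)-\frac{\gamma_1}{1+v}\Big)\tod\big(\lambda m_0+\gamma_1\mathcal W,\ \lambda m_{\beta_1}\big),\qquad m_{\beta_1}=\frac{m_0}{1+2v}.
\]
The estimator $\gBR$ is a smooth function of $(\hT_k(0),\hT_k(\beta_1))$. At $(\gamma_1,\gamma_1/(1+v))$ this function has value $\gamma_1$ and gradient $(1+1/v)^2\,(1,-(1+2v))$. The two bias terms cancel, and the delta method concludes the proof. \qed

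\medskip\noindent\emph{Corollary \ref{cor:km}.} Take $\beta=0$ and put $\hw_0=(1-d_1)\hw_1$. Then $\hw_jd_j/j=\hw_j-\hw_{j-1}$ and $\log(z_j/z_{k+1})=\sum_{i=j}^k\ell_i$. Exchanging the order of summation gives
\[
\gKM=\sum_{i=1}^k(\hw_i-\hw_0)\ell_i=\hT_k(0)+T^{(2)}_{1,n}+\hw_1\ell_1-(1-d_1)\,\hw_1\log\frac{z_1}{z_{k+1}} .
\]
By Theorem \ref{th:main}, Proposition \ref{pr:drift} and Lemma \ref{lem:os}, the first three terms add up to $\mu(z_{k+1})+\OP(s_n)$. By \eqref{bias}, this equals $\gamma_1+\oP(k^{-p}\log k)$.

For the last term, $w_1\sim k^{-p}$, and $\log(z_1/z_{k+1})/\log k\topr\gamma$ by Lemma \ref{lem:os}(a) and \eqref{potter}. Relation \eqref{wm} holds for every $q>0$, and gives $\hw_1/w_1=(1+o^*(1))\,m^p\prod_{i=2}^ma_i$. Lemma \ref{lem:os}(c), \eqref{A} and \eqref{bill} then yield $(\hw_1/w_1,d_1)\tod(A,B_1)$. \qed

\subsection{Proof of Lemma \ref{lem:mart}}

(a) Given $\cG_{j+1}$, with $z_{j+1}=u$, the $j$ largest observations are distributed as an ordered i.i.d.\ sample from the law of $(Z,\delta)$ given $Z>u$. Since $\bP(Z\in dz,\delta=1)=\Hb(z)\,d\Lambda(z)$, we have for $z>u$
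\[
\bP(z_j>z\mid\cG_{j+1})=\Big(\frac{\Hb(z)}{\Hb(u)}\Big)^j,\qquad \bP(z_j\in dz,\,d_j=1\mid\cG_{j+1})=j\Big(\frac{\Hb(z)}{\Hb(u)}\Big)^jd\Lambda(z).
\]
The first formula gives the law of $\xi_j$. By Fubini's theorem, the two formulas together give
\begin{equation}\label{comp}
\bE_j[d_j\psi(z_j)]=\bE_j\Big[j\int_u^{z_j}\psi\,d\Lambda\Big]
\end{equation}
whenever the right-hand side is finite with $|\psi|$ in place of $\psi$.

Put $I(z)=j\int_u^zf\,d\Lambda$. On $[u,z_j]$ we have $|I|\le K'\xi_je^{\kappa\xi_j/j}$. Since $2\kappa/j<1$, formula \eqref{comp} applies to both $\psi=f$ and $\psi=fI$. The first choice gives $\bE_jM_j(f)=0$. As $I(z)^2=2j\int_u^zfI\,d\Lambda$, the second gives $\bE_j[I(z_j)^2]=2\,\bE_j[d_jf(z_j)I(z_j)]$. Expanding $M_j(f)^2=(I(z_j)-d_jf(z_j))^2$ now gives the conditional second moment.

(b) Since $-b<p<1$, we can fix $\kappa$ with $\max(0,-b)<\kappa<1$. For small $\ep>0$, consider the event $\{Y_{k+1}\ge y_0\}$, with $y_0$ as in \eqref{potter} and \eqref{kara}. It belongs to $\cG_{k+1}$ and its probability tends to one. On this event, for all $j\le k$,
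\[
|\log\rho_j+b\xi_j/j|\le|\beta|\ep(1+\xi_j/j),\qquad \sup_{z\ge z_{j+1}}|\mu(z)-\theta|\le\ep .
\]
Hence $0\le f_j\le K\max(1,\rho_j)\le Ke^{\kappa\xi_j/j}$ on $[z_{j+1},z_j]$. Using $|\rho-1|\le|\log\rho|\max(1,\rho)$, we also get
\[
|f_j(z_j)-\theta|\le K(\ep+\xi_j/j)\,e^{\kappa\xi_j/j},
\]
with $K$ independent of $\ep$. Thus $\bE_j[(f_j(z_j)-\theta)^2]\le K(\ep^2+j^{-2})$ for $j\ge2$. Fixing one value of $\ep$ defines $\Omega_n$ and gives the $\OP(1)$ bound. Letting $\ep\to0$ gives the last claim. \qed

\subsection{Proof of Lemma \ref{lem:w}}

Since $n/k\to\infty$, relation \eqref{potter} gives, for each $\ep>0$ and all large $n$,
\begin{equation}\label{wpot}
|\log(w_j/w_i)-q\log(j/i)|\le\ep(1+|\log(j/i)|)\qquad(1\le i,j\le k).
\end{equation}

(a) The first claim is immediate. By \eqref{wpot}, $w_i\ge cw_j$ for the at least $j/2$ integers $i\in(j/2,j]$. Hence $s_n^2\ge c^2w_j^2/(2j)$.

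(b) By (a), $\liminf s_n^2/w_1^2\ge\sum_{j\ge1}j^{2q-2}=\infty$, so $w_j/s_n\to0$ for fixed $j$. For $j>m$, (a) gives $w_j/(js_n)\le Km^{-1/2}$. The claim on the maximum follows.

(c) By \eqref{wpot}, $w_j/w_1\le e^\ep j^{q+\ep}$, and we may choose $\ep$ with $q+\ep<1/2$.

(d) For $q<1/2$, the limit of $s_n^2/w_1^2$ follows from (a) and (c). As $w_k=1$, relation \eqref{wpot} gives $e^{-\ep}(j/k)^{q+\ep}\le w_j\le e^{\ep}(j/k)^{q-\ep}$. This implies $s_n=k^{-\min(q,1/2)+o(1)}$. When $q>1/2$, the same bounds and a Riemann sum give $ks_n^2\to\int_0^1u^{2q-2}du=1/(2q-1)$. \qed

\subsection{Proof of Lemma \ref{lem:os}}

(a) Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit rate Poisson process on $(0,\infty)$. The vector $(1/Y_j)_{j\le n}$ has the law of $(\Gamma_j/\Gamma_{n+1})_{j\le n}$. Both claims follow from the almost sure convergence $\Gamma_j/j\to1$.

(b) Since $\Fb(z_{j+1})/\Fb(z_{k+1})=\exp(-\sum_{i=j+1}^kL_i/i)$, we have
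\[
\log\frac{\hw_j}{w_j}=\sum_{i=j+1}^k\frac{M_i(1)}{i}+\sum_{i=j+1}^k\Big\{\log\Big(1-\frac{d_i}{i}\Big)+\frac{d_i}{i}\Big\}+\log\frac{g(Y_{j+1})}{g(n/j)}-\log\frac{g(Y_{k+1})}{g(n/k)} .
\]
By Lemma \ref{lem:mart}(a) and Doob's inequality, the maximum over $m\le j\le k$ of the square of the first sum has expectation at most $4\sum_{i>m}i^{-2}\le4/m$. The second sum lies in $[-1/j,0]$. By (a) and \eqref{potter}, the last two terms are $\OP(1)$ uniformly in $j\ge1$, and $o^*(1)$ uniformly in $j\ge m$.

(c) The pairs $(n\Hb(Z_i),\delta_i)$, $i\le n$, are i.i.d. For fixed $s>0$ and large $n$, we have $n\bP(n\Hb(Z)\le s)=s$, and by \eqref{kara}
\[
n\bP\big(n\Hb(Z)\le s,\ \delta=1\big)=s\,\bP\big(\delta=1\mid Z>U_H(n/s)\big)\longrightarrow ps .
\]
By the Poisson limit theorem for i.i.d.\ arrays \citep[Proposition 3.21]{Resnick}, these pairs converge, as a point process, to $(\Gamma_j)$ with independent Bernoulli$(p)$ marks. The first $m+1$ points converge jointly with their marks, so $(\xi_j,d_j)_{j\le m}\tod(E_j,B_j)_{j\le m}$. By \eqref{potter} and \eqref{kara}, $\log(z_j/z_{j+1})=\gamma\xi_j/j+\oP(1)$ for $j\le m$, and $\mu(z_{m+1})\topr\theta$. Therefore $(a_j,\ell_j,d_j)_{j\le m}\tod(\alpha_j,\gamma I_j,B_j)_{j\le m}$. Since $\gamma=\theta q$, comparing \eqref{rec} with \eqref{chain} finishes the proof. \qed

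\end{document}
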